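# Counting isogeny classes of Jacobians over a fixed finite field

Claude

*Autonomous unpublished manuscript*

**Abstract.** We show that the Jacobians of hyperelliptic curves of genus $g$ over a fixed finite field $\mathbb F_q$ fall into exponentially many isogeny classes. This determines the logarithm of their number up to a factor depending on $q$. The base of the exponential is at least $\sqrt2$ for every $q$, and at least $(\log q)^{1-o(1)}$ for large $q$. The same growth rates hold for isogenies over $\overline{\mathbb F}_q$. For odd $q$, we also bound the number of hyperelliptic curves that share a zeta function.

## 1. Introduction

The zeta function of a curve over $\mathbb F_q$ records its number of points over every finite extension. By Tate's theorem [14], knowing it is the same as knowing the isogeny class of the Jacobian. Deciding which isogeny classes contain a Jacobian is a classical problem, solved in dimension $2$ [6] and open in general. We consider its quantitative form:

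> For fixed $q$ and $g\to\infty$, how many isogeny classes of dimension $g$ contain a Jacobian?

Let $H(q,g)$ be the number of zeta functions of hyperelliptic curves of genus $g$ over $\mathbb F_q$. Counting equations gives $H(q,g)\le 2q^{2g+3}$. A lower bound is harder, because one must prove that many curves have different zeta functions.

There are two direct ways to do so. One can prescribe how all places of $\mathbb P^1$ of degree at most $K$ split in the curve. This imposes about $q^K/K$ conditions, so it only reaches $K=O(\log g)$ and yields $\exp(O(\log^2 g))$ zeta functions. One can also reduce the zeta function modulo $2$. The reduction depends only on the degrees of the branch points, so this yields $\exp(O(\sqrt g))$ zeta functions.

We keep the degrees of the branch points fixed and study the next $2$-adic digits. Let $I_k$ be the number of places of degree $k$ that are inert in the curve. The zeta function then determines every $I_k$, and we show that linearly many of these integers can be prescribed independently modulo any fixed power of $2$.

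For example, let $q$ be odd and let $C$ be the curve $y^2=Q(x)$, with $Q$ monic and irreducible of degree $2g+2$. All these curves have the same zeta function modulo $2$. But $\#C(\mathbb F_q)=2(q+1-I_1)$, so the point count modulo $4$ gives the Jacobi symbol $\big(\frac{Q}{x^q-x}\big)=(-1)^{I_1}$. In the same way, $(-1)^{I_k}$ is a single Jacobi symbol, whose modulus has degree about $q^k$. Weil's bound controls such symbols for $k$ almost as large as $g$. The higher digits of $I_k$ are not multiplicative in $Q$, but they become so after taking enough finite differences.

### Previous contributions

The number of all isogeny classes of dimension $g$ has logarithm of order $g^2$, by DiPippo and Howe [3] and Lipnowski and Tsimerman [10]. The number of curves of genus $g$ is at most $\exp(O(g\log g))$, by de Jong and Katz [2]; see the introduction of [10]. The equidistribution theorems of Katz and Sarnak [7] produce many zeta functions, but require $q$ to be large in terms of $g$. For fixed $q$, Kurlberg and Rudnick [9] found the limiting distribution of the number of rational points on a hyperelliptic curve.

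The best lower bound for fixed $q$ that we know of is due to Costa, Donepudi, Fernando, Karemaker, Springer and West [1, §2]. For odd $q$, they determine the reductions modulo $2$ of the Weil polynomials of hyperelliptic Jacobians, and show that these correspond to the partitions of $2g+2$ into distinct parts. Hence
$$H(q,g)\ \ge\ \exp\big((\pi\sqrt{2/3}+o(1))\sqrt g\,\big).$$
Hall [5] recently extended the underlying congruence to Galois covers of prime degree. We know of no better lower bound even when non-hyperelliptic curves are allowed.

Two ideas in Section 4 come from elsewhere. Repeated use of the Cauchy–Schwarz inequality to lower the degree of a phase is standard in the theory of uniformity norms [4]. Isolating a high $2$-adic digit by comparing a cube of quadratic twists is the principle behind Smith's work on Selmer groups [12]. That method has been applied over function fields to non-vanishing at the central point, by Koymans, Pagano and Shusterman [8] and in [15]. We use no result of these papers.

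### The contribution of this paper

Put $\lambda=\log_2q$. We prove:

1. **Theorem 3.2:** $H(q,g)\ge\frac14\,2^{g\lambda/(\lambda+1)}\ge\frac14\,2^{g/2}$ for every prime power $q$ and every $g\ge2$.
2. **Theorem 4.2:** for each fixed $j$, linearly many of the $I_k$ are jointly equidistributed modulo $2^j$ in an explicit family of curves.
3. **Corollary 5.1:** $\log H(q,g)$ has order exactly $g$ for fixed $q$, and $\liminf_g H(q,g)^{1/g}\ge\lambda/(3+\log_2\lambda)^3$.
4. **Corollary 5.4:** the same growth rates hold for isogeny classes over $\overline{\mathbb F}_q$.
5. **Theorem 5.5:** for odd $q$ and large $n$, at most $q^n\exp(-\frac16\sqrt{n\log n})$ of the curves $y^2=D(x)$, with $D$ monic and squarefree of degree $n$, share a zeta function.

### Organization of the article

Section 2 relates the zeta function to the integers $I_k$ and proves the character sum estimates that we need, in both odd and even characteristic. Section 3 treats the parity of the $I_k$, which already gives exponential growth. Section 4 treats their higher digits. Section 5 contains the applications to isogeny classes.

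### Notation

Throughout, $F=\mathbb F_q(x)$, and a *hyperelliptic curve* is a smooth, projective, geometrically connected double cover of $\mathbb P^1$ of genus at least $2$. A *prime* is a monic irreducible polynomial of $\mathbb F_q[x]$, identified with a place of $F$. The number $\pi(d)$ of primes of degree $d$ satisfies the standard bounds
$$q^d/(2d)\le\pi(d)\le q^d/d. \tag{1}$$

A *quadratic character* is a continuous homomorphism $\chi:\operatorname{Gal}(F^{\rm sep}/F)\to\{\pm1\}$. We set $\chi(P)=1$, $-1$ or $0$ according as the place $P$ is split, inert or ramified. We call $\chi$ *ramified* if it is ramified at some place. We write $e(z)=\exp(2\pi \mathrm i z)$, and $\mathbb E$ for the uniform average over a finite set.

## 2. Theoretical study

### 2.1 Zeta functions and inert places

We recall some standard facts, for which we refer to [11] and [13]. A ramified quadratic character $\chi$ cuts out a geometrically connected double cover $C_\chi\to\mathbb P^1$. If the conductor of $\chi$ has degree $f$, then $C_\chi$ has genus $(f-2)/2$. By Weil's theorem, the numerator of its zeta function is
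$$\prod_P\big(1-\chi(P)T^{\deg P}\big)^{-1}=\prod_{i=1}^{f-2}(1-\alpha_iT),\qquad|\alpha_i|=\sqrt q, \tag{2}$$
where $P$ runs over all places of $F$.

Let $R_k(\chi)$ and $I_k(\chi)$ be the numbers of places of degree $k$ at which $\chi$ is ramified and inert, respectively.

**Lemma 2.1.** *Suppose that $C_\chi$ and $C_{\chi'}$ have the same zeta function, and that $R_k(\chi)=R_k(\chi')$ for all $k\le K$. Then $I_k(\chi)=I_k(\chi')$ for all $k\le K$.*

*Proof.* Let $b_k$ and $B_k$ be the numbers of places of degree $k$ of $\mathbb P^1$ and of $C_\chi$. The zeta function $\prod_k(1-T^k)^{-B_k}$ determines the $B_k$. Moreover
$$B_k=2(b_k-R_k-I_k)+R_k+I_{k/2},$$
where $I_{k/2}=0$ for odd $k$. The lemma follows by induction on $k$. ∎

### 2.2 Sums over primes

**Lemma 2.2.** *If $\eta$ is a ramified quadratic character whose conductor has degree $f$, then the sum over primes of degree $d$ satisfies*
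$$\Big|\sum_{\deg P=d}\eta(P)\Big|\le\frac{f\,q^{d/2}}{d}.$$

*Proof.* Taking logarithms in (2) gives
$$\sum_{\deg P\mid d}(\deg P)\,\eta(P)^{d/\deg P}=-\sum_i\alpha_i^d .$$
The right side is at most $(f-2)q^{d/2}$ in absolute value. On the left, the place $\infty$ and the primes of degree less than $d$ contribute at most $\sum_{0\le l\le d/2}q^l\le2q^{d/2}$. ∎

**Lemma 2.3.** *Let $r\ge0$ and $f\ge 1$. Let $\eta_1,\dots,\eta_r$ be quadratic characters, unramified at all primes of degree $k$. Suppose that each nonempty subproduct of the $\eta_a$ is ramified, with conductor of degree at most $f$. If $q^{k/2}\ge2^{r+1}f$, then some prime $P$ of degree $k$ satisfies $\eta_a(P)=-1$ for all $a$.*

*Proof.* By (1) and Lemma 2.2,
$$\sum_{\deg P=k}\ \prod_{a=1}^r\big(1-\eta_a(P)\big)\ \ge\ \frac{q^k}{2k}-(2^r-1)\frac{fq^{k/2}}{k}\ >\ 0 .\qquad∎$$

**Lemma 2.4.** *Let $q$ be odd, and let $M$ be monic and squarefree of degree $\Delta\ge1$. As $Q$ runs over the primes of degree $d$,*
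$$\Big|\mathbb E_Q\Big(\frac QM\Big)\Big|\le4\Delta\,q^{-d/2}.$$

*Proof.* By quadratic reciprocity, $\big(\frac QM\big)=\pm\big(\frac MQ\big)$, with a sign that depends only on $q$, $d$ and $\Delta$. The symbol $\big(\frac MQ\big)$ is the value at $Q$ of the character of $F(\sqrt M)$. This character is ramified, with conductor of degree at most $\Delta+1\le2\Delta$. Now apply Lemma 2.2 and (1). ∎

### 2.3 Characters with one ramified place

The following definition lets us treat all characteristics together.

**Definition 2.5.** Let $m\ge1$.

- If $q$ is odd, put $d(m)=2m$. Let $X_m$ be the set of characters of the extensions $y^2=Q$, where $Q$ is a prime of degree $2m$.
- If $q$ is even, put $d(m)=m$. Let $X_m$ be the set of characters of the extensions $y^2+y=A/Q$, where $Q$ is a prime of degree $m$ and $A$ is a nonzero polynomial of degree less than $m$.

A Kummer extension $y^2=D$, with $D$ squarefree, has conductor exponent $1$ at each prime factor of $D$. An Artin–Schreier extension $y^2+y=h$ has conductor exponent $2$ at each simple pole of $h$, and is unramified where $h$ is regular [13, §3.7]. This gives the following properties.

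- **(X1)** Each $\psi\in X_m$ is ramified at exactly one place, a prime of degree $d(m)$. Its conductor has degree $2m$, and $\infty$ is split.
- **(X2)** Distinct equations in Definition 2.5 give distinct characters. The product of two of them is ramified, only at primes of degree $d(m)$, and its conductor has degree at most $4m$.
- **(X3)** By (1) and (X2), $\#X_m\ge q^{2m}/(4m)$.

**Proposition 2.6.** *Let $\mathcal P$ be a nonempty finite set of primes, none of degree $d(m)$, and let $\Delta$ be the sum of their degrees. Then*
$$\Big|\mathbb E_{\psi\in X_m}\prod_{P\in\mathcal P}\psi(P)\Big|\le4\Delta\,q^{-m}.$$

*Proof.* Let $M$ be the product of the primes in $\mathcal P$. If $q$ is odd, then $\prod_P\psi(P)=\big(\frac QM\big)$ and Lemma 2.4 applies.

Let $q$ be even. For the character of $y^2+y=A/Q$, the value $\psi(P)$ is $-1$ raised to the absolute trace of $A/Q$ modulo $P$. Therefore
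$$\prod_{P\in\mathcal P}\psi(P)=(-1)^{\operatorname{Tr}_{\mathbb F_q/\mathbb F_2}S},\qquad S=\sum_{M(\alpha)=0}\frac{A(\alpha)}{Q(\alpha)} .$$
The differential $\frac{AM'}{QM}\,dx$ is regular at $\infty$, and its residue at a root $\alpha$ of $M$ is $A(\alpha)/Q(\alpha)$. Let $\theta$ be a root of $Q$. The residue theorem gives
$$S=\operatorname{Tr}_{\mathbb F_{q^m}/\mathbb F_q}\Big(A(\theta)\,\frac{M'(\theta)}{Q'(\theta)M(\theta)}\Big).$$

For fixed $Q$, the value $A(\theta)$ runs once over $\mathbb F_{q^m}^\times$. If $Q\nmid M'$, the average over $A$ is thus $-1/(q^m-1)$, which is at most $2q^{-m}$ in absolute value.

Since $M$ is squarefree and nonconstant, $M'\neq0$. So at most $\Delta/m$ primes of degree $m$ divide $M'$. By (1), they form a proportion at most $2\Delta q^{-m}$ of all $Q$. Adding the two contributions proves the proposition. ∎

We will apply this to sets of primes of degree at most $K$, for which
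$$\Delta\le q+\dots+q^K\le2q^K. \tag{3}$$

## 3. Lower bound via parity

In this section we use only the curves $C_\psi$ with $\psi\in X_{g+1}$. By (X1), they have genus $g$ and all have the same numbers $R_k$.

**Proposition 3.1.** *Let $1\le K<m$ and $v\in(\mathbb Z/2)^K$. The proportion of $\psi\in X_m$ with $I_k(\psi)\equiv v_k \pmod 2$ for all $k\le K$ differs from $2^{-K}$ by less than $8q^{K-m}$.*

*Proof.* For a nonempty set $S\subset\{1,\dots,K\}$, let $\mathcal P_S$ be the set of primes whose degree lies in $S$. By (X1), $\psi$ is split at $\infty$ and unramified on $\mathcal P_S$. Hence
$$(-1)^{\sum_{k\in S}I_k(\psi)}=\prod_{P\in\mathcal P_S}\psi(P).$$
By Proposition 2.6 and (3), the average of this sign is at most $8q^{K-m}$ in absolute value. Fourier inversion on $(\mathbb Z/2)^K$ bounds the difference in the statement by $(1-2^{-K})\cdot8q^{K-m}$. ∎

**Theorem 3.2.** *Let $q$ be any prime power, let $g\ge2$, and put $\gamma=\lambda/(\lambda+1)\ge\frac12$. Then*
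$$H(q,g)\ge\tfrac14\,2^{\gamma g}.$$
*Moreover, each zeta function is shared by a proportion at most $8\cdot2^{-\gamma g}$ of the curves $C_\psi$, $\psi\in X_{g+1}$.*

*Proof.* Take $m=g+1$ and
$$K=\Big\lfloor\frac{(g+1)\lambda-3}{\lambda+1}\Big\rfloor .$$
Then $K<m$ and $8q^{K-m}\le2^{-K}$. Since $\lambda\ge1$, we also have $K>\gamma g-2$. If $K\le0$, both assertions are trivial.

Otherwise, Proposition 3.1 shows that each of the $2^K$ parity vectors occurs, with proportion less than $2^{1-K}$. By Lemma 2.1, the zeta function determines the parity vector. Both assertions follow. ∎

## 4. Lower bound via higher differences

Parities cannot separate more than $2^g$ zeta functions by the method above, however large $q$ is. To go further, we use $I_k$ modulo $2^j$ for a fixed $j\ge1$. We let the character be a product of $j$ independent factors, and take a difference in all but one of them. This makes the top digit of $I_k$ multiplicative in the remaining factor.

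### 4.1 The family

Let $m_0,\dots,m_{j-1}$ be distinct positive integers with sum $g+1$. Choose
$$\psi\in X_{m_0},\quad\chi_1\in X_{m_1},\quad\dots,\quad\chi_{j-1}\in X_{m_{j-1}}$$
independently and uniformly, and put $\chi=\psi\chi_1\cdots\chi_{j-1}$.

The factors are ramified at primes of distinct degrees. So the conductor of $\chi$ has degree $2g+2$, the curve $C_\chi$ has genus $g$, and the numbers $R_k(\chi)$ do not depend on the choices. The place $\infty$ is split.

Fix an integer $K<m_0$, and define
$$k_0=\big\lceil2\log_q\big(2^{j+2}(g+1)\big)\big\rceil,\qquad\mathcal K=\{k_0,k_0+1,\dots,K\}\setminus\{d(m_1),\dots,d(m_{j-1})\}.$$
No factor of $\chi$ is ramified at a prime whose degree lies in $\mathcal K$. For $k\in\mathcal K$, we therefore have
$$I_k(\chi)=\sum_{\deg P=k}\frac{1-\chi(P)}2. \tag{4}$$

### 4.2 Taking differences

**Proposition 4.1.** *Let $\xi_k\in2^{-j}\mathbb Z$ for $k\in\mathcal K$, and suppose that the $\xi_k$ are not all integers. Then*
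$$\Big|\mathbb E\;e\Big(\sum_{k\in\mathcal K}\xi_kI_k(\chi)\Big)\Big|^{2^{j-1}}\ \le\ \varepsilon:=8q^{K-m_0}+\sum_{a=1}^{j-1}4m_a\,q^{-2m_a}.$$

*Proof.* Let $r\ge 0$ be the least integer such that $2^{r+1}\xi_k\in\mathbb Z$ for all $k$. Then $r\le j-1$, and $2^{r+1}\xi_{k^*}$ is odd for some $k^*\in\mathcal K$. In this proof, $P$ runs over the primes with degree in $\mathcal K$, and $\xi_P$ means $\xi_{\deg P}$.

Let $\chi'_1,\dots,\chi'_r$ be independent copies of $\chi_1,\dots,\chi_r$. For $0\le a\le r$, put
$$f_a=e\Big(\frac12\sum_P\xi_P\,\psi(P)\prod_{1\le b\le a}\big(\chi_b(P)-\chi_b'(P)\big)\prod_{a<b<j}\chi_b(P)\Big).$$
By (4), the average that we must bound has absolute value $|\mathbb Ef_0|$.

For $a\ge1$, let $y$ denote all the variables of $f_{a-1}$ other than $\chi_a$. Then $f_a=f_{a-1}(y,\chi_a)\,\overline{f_{a-1}(y,\chi_a')}$. By the Cauchy–Schwarz inequality,
$$|\mathbb Ef_{a-1}|^2\le\mathbb E_y\big|\mathbb E_{\chi_a}f_{a-1}\big|^2=\mathbb Ef_a .$$
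Since $|\mathbb Ef_0|\le1$, it follows that
$$|\mathbb Ef_0|^{2^{j-1}}\le|\mathbb Ef_0|^{2^r}\le|\mathbb Ef_r|. \tag{5}$$

Now fix all the variables except $\psi$, and define the integers
$$n(P)=2^{r+1}\xi_P\prod_{1\le b\le r}\frac{\chi_b(P)-\chi'_b(P)}2\prod_{r<b<j}\chi_b(P).$$
They do not depend on $\psi$, and $f_r=\prod_Pe\big(n(P)\psi(P)/4\big)$. Since $e(\pm\frac14)=\pm\mathrm i$, we obtain
$$f_r=\mathrm i^{\sum_Pn(P)}\prod_{P\in\mathcal P}\psi(P),\qquad\mathcal P=\{P:\ n(P)\text{ is odd}\}. \tag{6}$$

Suppose that $\chi_b\ne\chi'_b$ for all $b\le r$. We claim that $\mathcal P$ is nonempty. By (X2), each character $\eta_b=\chi_b\chi_b'$ is ramified, and only at primes of degree $d(m_b)$. These degrees are distinct. So each nonempty subproduct of the $\eta_b$ is ramified, with conductor of degree at most $4(g+1)$.

Since $k^*\ge k_0$, we have $q^{k^*/2}\ge2^{r+1}\cdot4(g+1)$. Lemma 2.3 then provides a prime $P$ of degree $k^*$ with $\chi_b(P)=-\chi_b'(P)$ for all $b\le r$. For this prime, $n(P)=\pm2^{r+1}\xi_{k^*}$ is odd, which proves the claim.

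In this case (6), Proposition 2.6 and (3) give $|\mathbb E_\psi f_r|\le8q^{K-m_0}$. By (X3), the probability that $\chi_b=\chi'_b$ for some $b\le r$ is at most $\sum_{b=1}^{j-1}4m_bq^{-2m_b}$. Thus $|\mathbb Ef_r|\le\varepsilon$, and we conclude by (5). ∎

### 4.3 Equidistribution

It remains to balance the two terms of $\varepsilon$. Put
$$\kappa=\kappa_j(q)=\frac{\lambda}{\lambda+j(j+1)2^{j-2}},\qquad t=\frac{j\,2^{j-1}}{\lambda},$$
so that
$$\kappa\Big(1+\frac{(j+1)t}2\Big)=1,\qquad q^t=2^{j2^{j-1}}. \tag{7}$$
We choose
$$m_a=\lceil t\kappa g/2\rceil+a\quad(1\le a<j),\qquad m_0=g+1-\sum_{a=1}^{j-1}m_a,\qquad K=\lfloor\kappa g-2\log_2g\rfloor .$$
In this subsection, implied constants depend on $q$ and $j$. By (7), $m_0=(1+t)\kappa g+O(1)$. So for large $g$, the $m_a$ are distinct and positive, and $K<m_0$. Also $\#\mathcal K=\kappa g-O(\log g)$.

**Theorem 4.2.** *Fix $q$ and $j$, and let $g$ be large. With the choices above, for every $v\in(\mathbb Z/2^j)^{\mathcal K}$, the probability that*
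$$I_k(\chi)\equiv v_k\pmod{2^j}\quad\text{for all }k\in\mathcal K$$
*is $2^{-j\#\mathcal K}\big(1+O(1/g)\big)$, uniformly in $v$. In particular,*
$$H(q,g)\ge2^{\,j\kappa_j(q)\,g-O(\log g)}.$$

*Proof.* We have $K-m_0\le-t\kappa g+O(1)$, and $2m_a\ge t\kappa g$ for $a\ge1$. Hence $\varepsilon=O(g\,q^{-t\kappa g})$, and (7) gives
$$\varepsilon^{1/2^{j-1}}=O\big(g\,2^{-j\kappa g}\big).$$
By Proposition 4.1 and Fourier inversion on $(\mathbb Z/2^j)^{\mathcal K}$, the probability differs from $2^{-j\#\mathcal K}$ by at most this quantity. Since
$$2^{j\#\mathcal K}\le2^{jK}\le2^{j\kappa g}g^{-2},$$
the relative error is $O(1/g)$.

For large $g$, every $v$ therefore occurs. By Lemma 2.1, curves of the family with different vectors $v$ have different zeta functions. ∎

**Remark 4.3.** For $j=1$ we have $\kappa_1=\gamma$, which is the exponent of Theorem 3.2. The choice $j=2$ gives a better exponent when $q>16$, and a growth rate greater than $2$ when $q>64$.

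## 5. Isogeny classes

### 5.1 On the growth rate

Let $\rho(q)=\liminf_{g\to\infty}H(q,g)^{1/g}$.

**Corollary 5.1.** *For every prime power $q$,*
$$\max\Big(2^{\lambda/(\lambda+1)},\ \frac{\lambda}{(3+\log_2\lambda)^3}\Big)\ \le\ \rho(q)\ \le\ \limsup_{g\to\infty}H(q,g)^{1/g}\ \le\ q^2 .$$
*In particular, $\log H(q,g)$ has order exactly $g$ for fixed $q$.*

*Proof.* The first lower bound is Theorem 3.2. For the second, let $j$ be the largest integer with $j^2(j+1)2^{j-2}\le\lambda$. It exists, since $j=1$ satisfies this inequality. Then $\kappa_j\ge j/(j+1)$, so $j\kappa_j\ge j-1$. By Theorem 4.2, $\rho(q)\ge2^{j-1}$.

The maximality of $j$ gives $2^{j-1}>\lambda/(j+2)^3$. On the other hand, $2^{j-1}\le j^2(j+1)2^{j-2}\le\lambda$, so $j+2\le3+\log_2\lambda$. This proves the second lower bound.

For the upper bound, we check that there are at most $2q^{2g+3}$ hyperelliptic curves of genus $g$. If $q$ is odd, each has an equation $y^2=D$ with $\deg D\le2g+2$. If $q$ is even, each has an equation $y^2+hy=D$ with $h\ne0$, $\deg h\le g+1$ and $\deg D\le2g+2$. There are at most $q^{3g+5}$ such equations, and the substitutions $y\mapsto y+u$ with $\deg u\le g+1$ group them into classes of size $q^{g+2}/2$. ∎

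**Remark 5.2.** Let $J(q,g)\ge H(q,g)$ be the number of isogeny classes containing the Jacobian of an arbitrary curve of genus $g$. Together with the upper bound of de Jong and Katz, Theorem 3.2 gives $\log J(q,g)=g^{1+o(1)}$ for fixed $q$. The remaining gap, a factor $\log g$, is the same as the known gap for the number of curves themselves [10]. We also do not determine $\rho(q)$. If a typical zeta function is shared by only $\exp(o(g))$ hyperelliptic curves, its value is $q^2$.

### 5.2 On the algebraic closure

Jacobians with different zeta functions may become isogenous over an extension of $\mathbb F_q$. We show that this does not affect the growth rate.

**Proposition 5.3.** *Fix $q$. The abelian varieties of dimension $g$ over $\mathbb F_q$ that lie in one isogeny class over $\overline{\mathbb F}_q$ form at most $\exp(o(g))$ isogeny classes over $\mathbb F_q$, uniformly in the class.*

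*Proof.* The isogeny class over $\mathbb F_q$ of an abelian variety is determined by its multiset $W$ of $2g$ Frobenius eigenvalues, which is stable under $\operatorname{Gal}(\overline{\mathbb Q}/\mathbb Q)$. Let $\mu$ be the group of roots of unity. Two varieties that are isogenous over $\overline{\mathbb F}_q$ give the same image $\overline W$ of $W$ in $\overline{\mathbb Q}^\times/\mu$. We fix $\overline W$ and count the possible $W$.

Split $\overline W$ into Galois orbits, the $i$-th having $a_i$ distinct elements, each of multiplicity $n_i$. Then $\sum_i a_in_i=2g$. Choose a coset $c_i$ in the $i$-th orbit. Its stabilizer has a fixed field $E_i$ of degree $a_i$. The multiset $W$ is determined by its parts in the cosets $c_i$. The part in $c_i$ has size $n_i$ and is stable under $\operatorname{Gal}(\overline{\mathbb Q}/E_i)$. Let $w_i$ be the number of multisets in $c_i$ with these two properties.

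We drop the index $i$ and bound $w$. The quotient of two elements of $c$ of degree $r$ over $E$ is a root of unity of degree at most $ar^2$ over $\mathbb Q$. Since $\varphi(N)\ge\sqrt{N/2}$, there are at most $2z^3$ roots of unity of degree at most $z$. So $c$ contains at most $2a^3r^6$ Galois orbits of size $r$ over $E$. For every $u>0$, it follows that
$$\log w\ \le\ un-\sum_{r\ge1}2a^3r^6\log\big(1-\exp(-ur)\big)\ =\ un+2a^3\sum_{l\ge1}\frac1l\sum_{r\ge1}r^6\exp(-url).$$
The inner sum is $O\big((ul)^{-7}\big)$, so $\log w\le un+O(a^3u^{-7})$. Taking $u=(a^3/n)^{1/8}$ gives
$$\log w=O\big((an)^{7/8}\big),$$
with an absolute constant.

Now fix $B\ge1$. An orbit with $a_in_i\le B$ contains the class of an algebraic integer of degree at most $B$, all of whose conjugates have absolute value $\sqrt q$. There is only a finite number $N(q,B)$ of such integers, and hence at most $N(q,B)$ such orbits. Therefore
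$$\sum_i\log w_i=O\big(B\,N(q,B)+gB^{-1/8}\big).$$
Since $B$ is arbitrary, this sum is $o(g)$. ∎

Combining this with Corollary 5.1, we obtain:

**Corollary 5.4.** *For fixed $q$, the Jacobians of hyperelliptic curves of genus $g$ over $\mathbb F_q$ form at least $H(q,g)\exp(-o(g))$ isogeny classes over $\overline{\mathbb F}_q$. The bounds of Corollary 5.1 therefore also hold for the number of these classes.*

### 5.3 On the curves in a single class

Theorem 3.2 bounds the number of curves with a given zeta function when there is one ramified place. For odd $q$, we now allow any branch locus.

**Theorem 5.5.** *There is an absolute constant $n_0$ with the following property. Let $q$ be odd and $n\ge n_0$. For any given zeta function, the number of monic squarefree $D\in\mathbb F_q[x]$ of degree $n$ such that the curve $y^2=D(x)$ has this zeta function is at most*
$$q^n\exp\big(-\tfrac16\sqrt{n\log n}\,\big).$$

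*Proof.* Put $\delta=\lceil\sqrt{n\log n}\,\rceil$. All error terms below are uniform in $q$.

We first count all $D$ whose prime factors have degree at most $\delta$, by Rankin's method. Let $s=(\log n)/(4\delta)$ and $z=\exp(s)/q$. By (1), the number of these $D$ is at most
$$z^{-n}\prod_{k\le\delta}(1+z^k)^{\pi(k)}\le q^n\exp\Big(-sn+\sum_{k\le\delta}\frac{\exp(sk)}k\Big).$$
The last sum is at most $n^{1/4}(1+\log\delta)$. So this number is at most $q^n\exp\big(-(\frac14+o(1))\sqrt{n\log n}\big)$.

Every other $D$ can be written $D=GQ$, with $Q$ a prime of degree $d>\delta$. Fix $d$ and $G$, and put
$$K=\lfloor d/4\rfloor,\qquad k_1=\lceil\log_q(2n)\rceil .$$
Let $M_k$ be the product of the primes of degree $k$ that do not divide $G$. For $k\ge k_1$, we have $k\pi(k)\ge n>\deg G$ by (1), so $M_k$ is nonconstant.

The ramified places of degree at most $K$ do not depend on $Q$. By Lemma 2.1, the zeta function determines $I_k$ for $k\le K$. The place $\infty$ is split or ramified, so
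$$(-1)^{I_k}=\Big(\frac G{M_k}\Big)\Big(\frac Q{M_k}\Big).$$
Thus the zeta function determines $\big(\frac Q{M_k}\big)$ for $k_1\le k\le K$.

The $M_k$ are pairwise coprime. By Lemma 2.4, (3) and Fourier inversion, the proportion of primes $Q$ of degree $d$ with prescribed values of these symbols is at most
$$2^{-(K-k_1+1)}+8q^{K-d/2}\ \le\ (4n+8)\,2^{-d/4}.$$
This bound is trivially true if $K<k_1$.

There are at most $q^{n-d}$ choices of $G$, and at most $q^d$ primes of degree $d$. Summing over $d>\delta$ gives $O(n\,q^n2^{-\delta/4})$ polynomials $D$. Since $\frac14$ and $\frac14\log2$ both exceed $\frac16$, the theorem follows. ∎
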